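\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\renewcommand{\SS}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Finite contact property]{The finite contact property of generic boundary conditions}
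\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that holomorphic curves with boundary on a generic smooth totally real or Lagrangian submanifold obey the same unique continuation principle as closed curves: at boundary and mixed intersections, critical points included, two branches either coincide or meet in an isolated point and to finite order. The result is local, and the almost complex structure is not perturbed. One boundary condition serves for all real analytic structures at once. As an application, every compact curve with such a boundary condition is a branched cover of a curve with finitely many double points, and its net consists of the boundary and a finite set.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Let $(M,J)$ be a smooth almost complex manifold of real dimension $2n\geq4$, and let $L\subset M$ be a smooth totally real submanifold of dimension $n$. We are concerned with smooth solutions of
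\[
\partial_su+J(u)\partial_tu=0
\]
which send the boundary of their domain to $L$. In the interior their local structure is described by the theorem of Micallef and White \cite{mw95}. A non-constant germ is a branched cover of an injective one, and two injective germs either coincide or meet in an isolated point. For this reason every closed curve covers a curve with finitely many double points.

Along $L$ all of this breaks down. The map $\zeta\mapsto(\zeta^3,0)$ from the upper half-plane to $(\C^2,\R^2)$ has injective points but covers an open set twice. In the smooth category worse things happen. For a smooth function $h$ consider the Lagrangian
\begin{equation}\label{eq:example}
L=\big\{y_1=x_2h'(x_1),\ y_2=h(x_1)\big\}\subset\C^2.
\end{equation}
The complex line $\C\times\{0\}$ meets $L$ in the zero set of $h$, which can be any closed subset of $\R$. Zehmisch \cite{z13} singles out three difficulties. There is no unique continuation principle for {\bf mixed intersections}, where the boundary of a curve meets an interior part. The {\bf net}, the preimage of the boundary curve, is not well understood. And the similarity principle at boundary intersections is only applied at immersed points.

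There are three established responses. One can accept the pathologies and work around them. This leads to the decomposition theorems of Kwon--Oh \cite{ko00} and Lazzarini \cite{l00,l11}, and to the annulus and half-annulus properties of \cite{z13}. One can assume that $J$ and $L$ are real analytic and continue the curves across $L$, see Ivashkovich--Sukhov \cite{is10}; for recent work on boundary intersections see Ivashkovych \cite{i25}. Or one can perturb $J$. For generic $J$ and $n\geq3$ Lazzarini \cite{l11} proved that every disc is simple or multiply covered, and Perrier \cite{p18} treated immersed Lagrangians. Zehmisch \cite{z15} extended Lazzarini's theorem to $n=2$ and bounded the number of double points. These genericity results are dimension counts in moduli spaces. They do not apply to a prescribed $J$, such as the complex structure of a K\"ahler manifold. Nor do they apply to germs, which form infinite-dimensional families.

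We prove that the pathologies are generically absent already for germs, whatever $J$ is. We say that $L$ has the {\bf finite contact property} for $J$ if the following holds. Holomorphic germs meet $L$, away from their own boundary, only in isolated points. Germs with boundary are injective. A germ with boundary and a second germ either are reparametrisations of each other or meet in an isolated point. All these contacts are of finite order. The precise formulation is Definition \ref{def:fcp}.

\begin{thm}\label{thm:main}
Let $L_0\subset M$ be a closed totally real submanifold. Let $\KK$ be a family of almost complex structures which, near $L_0$, lies in a countable union of $C^\infty$-compact sets. Then a generic smooth perturbation $L$ of $L_0$ has the finite contact property for every $J\in\KK$ for which it is totally real. If $L_0$ is Lagrangian, the same is true for a generic Hamiltonian perturbation.
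\end{thm}

Here {\bf generic} refers to a residual set in the $C^\infty$-topology. The family $\KK$ may be a single structure or any finite-dimensional smooth family. It may also be the set of \emph{all} structures which are real analytic in a given analytic atlas of $M$. Theorem \ref{thm:families} below allows such families of boundary conditions as well. In this sense the exceptional boundary conditions have infinite codimension. One can also keep $L$ fixed:

\begin{thm}\label{thm:mainJ}
A closed submanifold $L$ has the finite contact property for a generic almost complex structure among those for which it is totally real. If $L$ is Lagrangian, the same is true among tame and among compatible structures.
\end{thm}

The property depends only on the germ of $J$ along $L$. It therefore survives arbitrary changes of $J$ away from $L$, generic or not. Its global consequence is that curves with boundary behave like closed ones.

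\begin{cor}\label{cor:main}
Let $L$ be closed and have the finite contact property for $J$. Let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be a non-constant holomorphic map from a compact connected Riemann surface with boundary. Then
\begin{itemize}
\item[(i)] $u=v\circ\pi$, where $\pi:\Sigma\to\Sigma'$ is a holomorphic branched covering of surfaces with boundary, unbranched along the boundary, and $v$ is holomorphic with finitely many double points;
\item[(ii)] $u^{-1}(L)$, and hence the net of $u$, is the union of $\partial\Sigma$ and a finite set;
\item[(iii)] if $u$ is somewhere injective, then all but finitely many points of $\Sigma$ are injective.
\end{itemize}
\end{cor}

Thus every somewhere injective disc has the annulus and the half-annulus property, and any sufficiently small round annulus or half-annulus will do. The curve $v$ has injective points on each boundary component. This is what is needed in Oh's approach \cite{o96} to transversality by perturbation of the boundary condition. A version of the corollary for proper maps, which covers punctured curves and polygons, is Theorem \ref{thm:proper}.

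The mechanism is the opposite of the reflection principle. We first show, for arbitrary smooth $J$ and $L$, that the finite contact property fails only if some curve continues across $L$ on the level of Taylor series. Then we add to $L$ an oscillation of frequency $N$ and amplitude $N^{-k}$. On the scale $1/N$ a curve ending on $L$ responds by a term which stays moderate on its own side of $L$, but whose continuation to the other side grows exponentially. This rules out a formal continuation. The model is the classical fact that a generic smooth function is nowhere analytic \cite{m54}. No moduli spaces are used.

Our results concern maps which are smooth up to the boundary. We make no claim about curves of infinite topological type accumulating on $L$, and we obtain no uniform bound for the order of contact.

The plan is as follows. Section \ref{sec:fcp} defines the finite contact property and states its characterisation by Taylor series. This characterisation is proved in Sections \ref{sec:directions} and \ref{sec:critical}. Section \ref{sec:osc} describes the response of a curve to an oscillating boundary condition, and Section \ref{sec:lin} shows that it is incompatible with formal continuation. Theorems \ref{thm:main} and \ref{thm:mainJ} are deduced in Section \ref{sec:generic}, and Corollary \ref{cor:main} in Section \ref{sec:net}.

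\section{The finite contact property\label{sec:fcp}}

In this section we fix the terminology and isolate three formal obstructions to the finite contact property.

Write $\zeta=s+it$. Let $\Hp$ be the closed upper half-plane, $\D$ the closed unit disc, and $\D^+=\D\cap\Hp$. By a {\bf disc} we mean the germ at $0\in\C$ of a non-constant holomorphic map to $M$. A {\bf half-disc} is the germ at $0\in\Hp$ of a non-constant holomorphic map which is smooth up to the real axis and sends it to $L$. A {\bf lower half-disc} is defined in the same way on $-\Hp$. The point $u(0)$ is the {\bf centre}. Distances refer to any Riemannian metric.

\begin{defi}\label{def:fcp}
We say that $L$ has the {\bf finite contact property} for $J$ if the following statements hold for all small $\zeta,\zeta'$, with an exponent $m\in\N$ depending on the germs involved.
\begin{itemize}
\item[(i)] Every disc $u$ with centre on $L$ satisfies $\dist(u(\zeta),L)\geq|\zeta|^m$.
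\item[(ii)] Every half-disc $u$ satisfies $\dist(u(\zeta),L)\geq|\zeta|^m\im\zeta$ and
\[
\dist\big(u(\zeta),u(\zeta')\big)\geq(|\zeta|+|\zeta'|)^m|\zeta-\zeta'|.
\]
\item[(iii)] Let $u$ be a half-disc and $v$ a disc or half-disc with the same centre. Then either $v$ is a half-disc and $u=v\circ\psi$ for a biholomorphic germ $\psi$ of $(\Hp,0)$, or
\[
\dist\big(u(\zeta),v(\zeta')\big)\geq(|\zeta|+|\zeta'|)^m.
\]
\end{itemize}
\end{defi}

Near a point of $L$ there are {\bf adapted coordinates} with values in $\C^n$, in which $L=\R^n$ and $J=i$ along $\R^n$; an explicit choice is \eqref{eq:psi} below. In such coordinates the Cauchy--Riemann equation reads
\begin{equation}\label{eq:cr}
\EE(u):=\dbar u+Q(u)\overline{\partial u}=0.
\end{equation}
Here $\partial=\partial/\partial\zeta$, and $Q$ is a smooth matrix valued function which vanishes on $\R^n$. A germ is called {\bf flat} if it vanishes to infinite order at $0$. We use two standard facts.

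{\bf The similarity principle.} Let $w$ be a smooth flat germ on $\C$ with values in $\C^l$, or one on $\Hp$ which is real on $\R$. If $|\dbar w|\leq C|w|$, then $w=0$. See \cite[Section 2.3]{ms12}; the second case reduces to the first by reflection. In particular $u-u(0)$ is not flat for any disc or half-disc $u$, cf.\ \cite{l00}.

{\bf Elliptic compactness.} Let $J_\nu\to J$ in $C^\ell$, where $2\leq\ell\leq\infty$. Let $u_\nu$ be $J_\nu$-holomorphic maps on a fixed domain, with values in a compact set, boundary on a fixed submanifold which is totally real for $J$, and differentials bounded in $L^4$. Then a subsequence converges in $C^{\ell-1}_\loc$, up to the boundary. Moreover, $W^{1,4}$-solutions for smooth data are smooth. See \cite[Theorems B.4.1 and B.4.2]{ms12}. Convergent sequences of boundary conditions reduce to this case by flattening them.

We extend half-discs smoothly to a neighbourhood of $0$ in $\C$ whenever this is convenient. The next notion depends only on the Taylor series, so the choice of extension does not matter.

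\begin{defi}\label{def:real}
Let $u:(\C,0)\to M$ be a smooth germ with $u(0)\in L$. A unit complex number $\xi$ is a {\bf real direction} of $u$ if there is a smooth arc $\gamma:(\R,0)\to(\C,0)$ with $\gamma'(0)=\xi$ such that $\dist(u(\gamma(r)),L)=O(|r|^m)$ for all $m$.
\end{defi}

If $\xi$ is a real direction, so is $-\xi$. Every half-disc has the real directions $\pm1$.

\begin{defi}\label{def:flat}
A {\bf flat contact} of $(J,L)$ is one of the following:
\begin{itemize}
\item[(A)] a disc with centre on $L$ which has a real direction;
\item[(B)] a half-disc with a real direction $\xi\neq\pm1$;
\item[(C)] a half-disc $u^+$ and a lower half-disc $u^-$ such that the curves $u^+(s)$ and $u^-(\varphi(s))$ agree to infinite order at $s=0$, for a smooth germ $\varphi:(\R,0)\to(\R,0)$ with $\varphi'(0)>0$.
\end{itemize}
\end{defi}

Type (C) is the formal counterpart of the self-matching studied in \cite{z13}. The following characterisation involves no genericity.

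\begin{thm}\label{thm:char}
A totally real submanifold $L$ has the finite contact property for $J$ if and only if $(J,L)$ admits no flat contact.
\end{thm}

\begin{rem}
The pair $(\C^n,\R^n)$ has flat contacts of all three types. Since every $L$ looks like $\R^n$ in some chart, no $L$ has the finite contact property for all $J$. So some restriction on $\KK$ is needed in Theorem \ref{thm:main}. Example \eqref{eq:example} shows that a flat contact can produce infinitely many isolated intersections. For $n=1$ the property always fails.
\end{rem}

\section{Real directions\label{sec:directions}}

The aim of this section is to convert contact of infinite order along a sequence of points into an identity of Taylor series. The comparison of leading terms is modelled on the interior theory, cf.\ \cite{mw95} and \cite[Appendix E]{ms12}.

We work in adapted coordinates centred at a point of $L$. A smooth germ $u:(\C,0)\to(\C^n,0)$ is {\bf formally holomorphic} if $\EE(u)$ is flat. Examples are discs, extended half-discs, and their compositions with complex polynomials vanishing at $0$. We write $O(r_\nu^\infty)$ for a sequence which is $O(r_\nu^m)$ for every $m$.

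\begin{lem}\label{lem:leading}
If $u$ and $v$ are formally holomorphic and $u-v$ is not flat, then $u-v=c\zeta^j+O(|\zeta|^{j+1})$ for some $j\geq1$ and $c\in\C^n\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $j$ be the order of vanishing of $u-v$. Up to a flat term,
\[
\dbar(u-v)=-\big(Q(u)-Q(v)\big)\overline{\partial u}-Q(v)\overline{\partial(u-v)}.
\]
Since $Q(0)=0$, the right hand side is $O(|\zeta|^j)$. Hence $\dbar$ annihilates the homogeneous part of degree $j$ of $u-v$.
\end{proof}

In particular, a formally holomorphic germ which is not flat has the form $u=a\zeta^q+O(|\zeta|^{q+1})$ with $a\neq0$. We call $q$ its {\bf order}. Since $du=qa\zeta^{q-1}d\zeta+O(|\zeta|^q)$, integration along a segment gives
\begin{equation}\label{eq:mvt}
u(\zeta')-u(\zeta)=q\zeta^{q-1}(\zeta'-\zeta)\big(a+o(1)\big)
\qquad\text{as $\zeta\to0$ and $\zeta'/\zeta\to1$.}
\end{equation}

\begin{lem}\label{lem:direction}
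Let $u$ be formally holomorphic with leading term $a\zeta^q$.
\begin{itemize}
\item[(i)] $\xi$ is a real direction if and only if there is a sequence $\zeta_\nu\to0$ with $\zeta_\nu/|\zeta_\nu|\to\xi$ and $\im u(\zeta_\nu)=O(|\zeta_\nu|^\infty)$. In this case $a\xi^q\in\R^n$.
\item[(ii)] If $u$ is real on $\R$, there is $c>0$ such that $|\im u(\zeta)|\geq c|\zeta|^{q-1}|\im\zeta|$ for all small $\zeta$ with $|\im\zeta|\leq c|\zeta|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A real direction clearly provides such a sequence. Conversely, given the sequence, the leading term shows that $e:=a\xi^q$ is real. The function
\[
g(r,\theta)=r^{-q}\big\langle e,\im u(r\xi e^{i\theta})\big\rangle
\]
is smooth near $(0,0)$, and $g(0,\theta)=|e|^2\sin q\theta$. So its zero set is a smooth graph $\theta=\theta(r)$ with $\theta(0)=0$. Put $\gamma(r)=r\xi e^{i\theta(r)}$, and write $\zeta_\nu=r_\nu\xi e^{i\theta_\nu}$ with $r_\nu>0$ and $\theta_\nu\to0$. From $g(r_\nu,\theta_\nu)=O(r_\nu^\infty)$ we get $\theta_\nu-\theta(r_\nu)=O(r_\nu^\infty)$. Hence $\im u(\gamma(r_\nu))=O(r_\nu^\infty)$, and the smooth function $\im u\circ\gamma$ is flat.

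(ii) Here $a$ is real. Apply \eqref{eq:mvt} to the points $\re\zeta$ and $\zeta$, and take imaginary parts.
\end{proof}

\begin{lem}\label{lem:formal}
Let $u$ and $v$ be formally holomorphic of the same order $q$. Suppose that there are points $\zeta_\nu,\zeta_\nu'$ with
\begin{equation}\label{eq:close}
0<r_\nu:=|\zeta_\nu|+|\zeta'_\nu|\to0
\quad\text{and}\quad
u(\zeta_\nu)-v(\zeta_\nu')=O(r_\nu^\infty).
\end{equation}
Then along a subsequence $\zeta_\nu'/\zeta_\nu\to\lambda\neq0$. Moreover, there is a formal power series $\varphi=\lambda\zeta+\cdots\in\C[[\zeta]]$ such that $u=v\circ\varphi$ as formal series in $\zeta$ and $\bar\zeta$.
\end{lem}

\begin{proof}
Let $a\zeta^q$ and $b\zeta^q$ be the leading terms. Then $a\zeta_\nu^q-b(\zeta'_\nu)^q=O(r_\nu^{q+1})$. So $|\zeta_\nu|$ and $|\zeta_\nu'|$ are comparable, and along a subsequence $\zeta_\nu'/\zeta_\nu\to\lambda$ with $a=b\lambda^q$.

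We improve $\varphi=\lambda\zeta$ inductively. Let $\varphi$ be a polynomial with linear term $\lambda\zeta$. If $u-v\circ\varphi$ is flat, we are done. Otherwise it has a leading term $c\zeta^j$ with $j>q$, by Lemma \ref{lem:leading}. By \eqref{eq:close} and \eqref{eq:mvt},
\[
c\zeta_\nu^j+O(r_\nu^{j+1})=v(\zeta_\nu')-v(\varphi(\zeta_\nu))=\mu_\nu\big(b+o(1)\big)
\]
with complex numbers $\mu_\nu$. Dividing by $\zeta_\nu^j$ we see that $c$ is a complex multiple of $b$. Adding $\mu\zeta^{j-q+1}$ to $\varphi$ changes $v\circ\varphi$ by $q\lambda^{q-1}\mu b\zeta^j+O(|\zeta|^{j+1})$. For a suitable $\mu$ this raises the order of $u-v\circ\varphi$. The degrees of the corrections increase, so the process converges in $\C[[\zeta]]$.
\end{proof}

\section{Boundary intersections at critical points\label{sec:critical}}

In this section we prove Theorem \ref{thm:char}. We need unique continuation for half-discs which lie on the same side of $L$. For immersed half-discs see \cite[Section 4]{z13}. The next lemma allows the centre to be a critical point.

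\begin{lem}\label{lem:uc}
Let $u$ and $v$ be half-discs. Suppose that $u=v\circ\varphi$ as formal series, where $\varphi$ has real coefficients and $\varphi'(0)>0$. Then $u=v\circ\psi$ for a biholomorphic germ $\psi$ of $(\Hp,0)$.
\end{lem}

\begin{proof}
After rescaling the domain of $v$ and a real linear change of coordinates, we may assume that $\varphi'(0)=1$ and that both leading terms are $\zeta^qe_1$. By Borel's lemma we may regard $\varphi$ as a smooth germ which is real on $\R$. For $w\in\C^{n-1}$ put
\[
F(\tau)w=(0,\re w)+J(v(\tau))(0,\im w).
\]
This map is complex linear into $(\C^n,J(v(\tau)))$. We look for $\psi$ and $w$ with
\begin{equation}\label{eq:graph}
u(\zeta)=v(\psi)+F(\psi)w.
\end{equation}

Substitute $\zeta=re^{i\theta}$, $\psi=\varphi(\zeta)(1+\sigma)$ and $w=r^q\eta$, and divide \eqref{eq:graph} by $r^q$. The resulting equation is smooth in $(r,\theta,\sigma,\eta)$. At $r=0$ it reads
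\[
e^{iq\theta}\big((1+\sigma)^q-1\big)e_1+(0,\eta)=0.
\]
By the implicit function theorem there is a unique small solution $(\sigma,\eta)$, smooth in $(r,\theta)$. It is flat in $r$, because $\sigma=\eta=0$ solves the equation up to a flat error. For real $\zeta$ the equation can be solved with real $\sigma$ and $\eta$, so by uniqueness the solution is real there. Thus $\psi-\varphi$ and $w$ are smooth flat functions of $\zeta$ which are real on $\R$. In particular $\psi$ is a local diffeomorphism preserving $\Hp$.

On $\Hp$ apply the operator $\partial_s+J(v(\psi))\partial_t$ to \eqref{eq:graph}. Since $u$ and $v$ are holomorphic and $u-v(\psi)=O(|w|)$, we obtain
\[
dv(\psi)\,\dbar\psi+F(\psi)\,\dbar w=O(|w|).
\]
As $\zeta\to0$, the image of $dv(\psi)$ tends to $\C e_1$ and that of $F(\psi)$ to $\{0\}\times\C^{n-1}$. These spaces are complementary, so $|\dbar w|\leq C|w|$. The similarity principle gives $w=0$. Therefore $u=v\circ\psi$, and $\dbar\psi=0$ because $v$ is immersed away from $0$.
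\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:char}}]
Assume that there is no flat contact. Then discs have no real direction, and half-discs have exactly the real directions $\pm1$.

If (i) in Definition \ref{def:fcp} fails for all $m$, then Lemma \ref{lem:direction}(i) produces a real direction of a disc. If the first inequality in (ii) fails for all $m$, there is a sequence $\zeta_\nu\to0$ with $|\im u(\zeta_\nu)|<|\zeta_\nu|^\nu\im\zeta_\nu$. Its limit directions are real directions, hence equal to $\pm1$. This contradicts Lemma \ref{lem:direction}(ii).

Now let $u$ be a half-disc and $v$ a disc or half-disc with the same centre, and suppose that \eqref{eq:close} holds. We claim that $v$ is a half-disc of the same order as $u$, and that the series $\varphi$ of Lemma \ref{lem:formal} is real with $\lambda>0$.

Let $q$ and $q'$ be the orders of $u$ and $v$. The germs $u(\zeta^{q'})$ and $v(\zeta^q)$ have the same order, and they satisfy \eqref{eq:close} for roots of $\zeta_\nu$ and $\zeta'_\nu$. By Lemma \ref{lem:formal} they differ formally by a reparametrisation, so they have equally many real directions. By Lemma \ref{lem:direction}(i) the first has $2q'$ of them, and the second has $q$ times as many as $v$. Hence $v$ has a real direction. So it is a half-disc, and $q=q'$.

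Lemma \ref{lem:formal} now applies to $u$ and $v$ themselves. Regard $\varphi$ as a smooth germ. It matches the real directions, so $\lambda$ is real. The function $\im v(\varphi(s))$ of $s\in\R$ is flat. By Lemma \ref{lem:direction}(ii) so is $\im\varphi(s)$, which means that the series $\varphi$ is real. If $\lambda<0$, then $u^+=u$ and $u^-(\zeta)=v(-\zeta)$ form a flat contact of type (C). This proves the claim.

If the inequality in (iii) fails for all $m$, then \eqref{eq:close} holds for some sequence. The claim and Lemma \ref{lem:uc} give the other alternative in (iii). If the second inequality in (ii) fails for all $m$, there is a sequence with
\[
|u(\zeta_\nu)-u(\zeta'_\nu)|<r_\nu^\nu\,|\zeta_\nu-\zeta'_\nu|.
\]
The claim applies with $v=u$. Since $\lambda^q=1$ and $\lambda>0$, we have $\zeta'_\nu/\zeta_\nu\to1$ along a subsequence. This contradicts \eqref{eq:mvt}.

Conversely, assume the finite contact property. Flat contacts of type (A) and (B) violate (i) and (ii), respectively. Given one of type (C), put $v(\zeta)=u^-(-\zeta)$. By (iii) we have $u^+=v\circ\psi$. Then $u^+(s)$ and $u^+(s')$ agree to infinite order for $s'=\psi^{-1}(-\varphi(s))$. As $s$ and $s'$ have opposite signs, this violates (ii).
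\end{proof}

\section{Oscillating boundary conditions\label{sec:osc}}

In this section and the next we show that a small and fast oscillation of $L$ destroys all flat contacts which satisfy given bounds.

By a linear change of the domains any flat contact can be {\bf normalised}. This means that the real direction is $1$ in case (A), and that $\varphi'(0)=1$ in case (C). If $q$ is the order, then
\[
\frac1{q!}\,\partial_s^qu(0)
\]
is a well defined non-zero tangent vector of $L$, which we call the {\bf leading vector}. In case (C) both half-discs have the same order and the same leading vector. In case (B) the real direction $\xi$ satisfies $\xi^{2q}=1$, by Lemma \ref{lem:direction}(i).

Let $(x,y)$ be the coordinates of $\R^n\times\R^n$. Fix integers $q\geq1$ and $k\geq q+5$, and linearly independent vectors $\omega_1,\omega_2\in\R^n$. Put
\begin{equation}\label{eq:Gamma}
\Gamma(x)=\omega_1\sin\langle\omega_1,x\rangle+\omega_2\sin\langle\omega_2,x\rangle.
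\end{equation}
Let $J_\nu\to J_\infty$ be almost complex structures on an open subset of $\R^{2n}$, and let $b_\nu\to b_\infty$ be maps from an open subset of $\R^n$ to $\R^n$. Both sequences are assumed to converge in $C^\infty_\loc$. For a sequence $N_\nu\to\infty$ consider
\[
L_\nu=\big\{y=b_\nu(x)+N_\nu^{-k}\,\Gamma(N_\nu x)\big\}.
\]

\begin{prop}\label{prop:key}
There is no sequence of normalised flat contacts of $(J_\nu,L_\nu)$ of order $q$ with the following properties:
\begin{itemize}
\item[(i)] the maps are defined on the unit disc or half-discs and have uniformly bounded differentials;
\item[(ii)] the centres converge to a point at which the graph of $b_\infty$ is totally real for $J_\infty$;
\item[(iii)] the leading vectors converge, and the $x$-component $a$ of the limit satisfies $0<\langle\omega_1,a\rangle<\langle\omega_2,a\rangle$.
\end{itemize}
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:key} (part I)}]
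Suppose that there is such a sequence. We pass to subsequences without comment. So we may assume that the type does not depend on $\nu$, and neither does the real direction $\xi_0$ in cases (A) and (B). Dropping the index $\nu$ we write
\[
N=N_\nu,\qquad\eps=N^{-k},\qquad\rho=N^{-1/q}.
\]

We use coordinates adapted to the graph of $b_\nu$. With $\iota_\nu(x)=(x,b_\nu(x))$ let
\begin{equation}\label{eq:psi}
\Psi_\nu(z)=\iota_\nu(\re z)+J_\nu\big(\iota_\nu(\re z)\big)\,d\iota_\nu(\re z)\im z.
\end{equation}
By (ii) these maps are diffeomorphisms on a fixed small ball in $\C^n$, around the real point $z_\infty$ which corresponds to the limit of the centres. They converge in $C^\infty$, and $\Psi_\nu^*J_\nu=i$ along $\R^n$. Put $X_\nu=x\circ\Psi_\nu$, so that $X_\nu$ is the identity on $\R^n$. The submersion $(y-b_\nu(x))\circ\Psi_\nu$ vanishes on $\R^n$. It therefore equals $A_\nu(z)^{-1}\im z$, with invertible real matrices $A_\nu(z)$ converging in $C^\infty$. In the coordinate $z$ we have
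\[
L_\nu=\big\{\im z=\eps H_\nu(z)\big\},
\qquad
H_\nu(z)=A_\nu(z)\,\Gamma\big(NX_\nu(z)\big).
\]
The centres are points $z_\nu\to z_\infty$. Since $\eps\,dH_\nu\to0$, the leading vectors converge to the real vector $a$.

We may assume that the phases $N\langle\omega_j,X_\nu(z_\nu)\rangle$ converge to some $\vartheta_j$ modulo $2\pi$. Then $H_\nu(z_\nu+Z/N)$ converges in $C^\infty_\loc(\C^n)$ to a function $H(Z)$. For real $\tau$ we find
\begin{equation}\label{eq:G}
H(\tau a)=G(\tau):=\sum_{j=1}^2A_\infty(z_\infty)\,\omega_j\,\sin\big(\vartheta_j+\langle\omega_j,a\rangle\tau\big).
\end{equation}
We regard $G$ as an entire function of $\tau$. Let $\Pi$ denote the projection $\C^n\to\C^n/\C a$, as well as its restriction $\R^n\to\R^n/\R a$. The two vector coefficients in \eqref{eq:G} are linearly independent, so $\Pi$ does not annihilate both of them. By (iii) the frequencies are positive and distinct. Consequently,
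\begin{equation}\label{eq:growth}
\text{$|\Pi G|$ grows exponentially along every non-real ray from $0$.}
\end{equation}

Let $u_\nu$ denote the maps which make up the flat contacts. Precomposing with a fixed dilation multiplies $a$ by a positive number. So we may assume that the $u_\nu$ are defined on the disc or half-disc of radius $2$, with $|du_\nu|\leq\delta$. The small constant $\delta$ is chosen below.

The submanifolds $L_\nu$ converge in $C^{k-1}$. After flattening them, elliptic compactness shows that the $u_\nu$ are bounded in $C^{q+1}$ near $0$. By Taylor's formula the rescaled maps
\[
U_\nu(\xi)=N\big(u_\nu(\rho\xi)-z_\nu\big)
\]
converge to $a\xi^q$ in $C^1_\loc$. They are holomorphic for structures which converge to $i$ in $C^\infty_\loc$. For half-discs the boundary condition is
\[
\im Z=\eps N\big(H_\nu(z_\nu+Z/N)-H_\nu(z_\nu)\big),
\]
and this converges to $\R^n$ in $C^\infty_\loc$. Using elliptic compactness again we get $U_\nu\to a\xi^q$ in $C^\infty_\loc$. Hence
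\begin{equation}\label{eq:Hlimit}
H_\nu\big(u_\nu(\rho\xi)\big)\longrightarrow H(a\xi^q)\qquad\text{in }C^\infty_\loc.
\end{equation}
The proof is continued in Section \ref{sec:lin}.
\end{proof}

Discs do not feel the boundary condition, so they are bounded in $C^\infty$ near $0$. The next lemma describes how half-discs respond to it.

\begin{lem}\label{lem:twoscale}
If the $u_\nu$ are half-discs, then along a subsequence
\[
u_\nu(\zeta)=B_\nu(\zeta)+\eps W_\nu(\zeta/\rho)
\]
near $0$. Here the $B_\nu$ are bounded in $C^\infty$ on a fixed half-disc, and $W_\nu\to W$ in $C^\infty_\loc(\Hp)$. The limit is holomorphic and satisfies
\[
\im W(s)=G(s^q)\quad\text{for }s\in\R,
\qquad
|W'(\xi)|\leq C/\im\xi.
\]
\end{lem}

\begin{proof}
We suppress the index $\nu$ where possible. All constants are independent of it.

First we remove the oscillation from the boundary values. Let $\chi$ be a cut-off function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put $h(s)=\chi(s)H_\nu(u(s))$, so that $|h|\leq C$ and $|h'|\leq CN$. The Schwarz integral
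\[
S(\zeta)=\frac1\pi\int_\R\frac{h(s)}{s-\zeta}\,ds
\]
is holomorphic and smooth up to $\R$, and $\im S$ is the Poisson integral of $h$. Write $t=\im\zeta$ and $\ell=1+|\log t|$. On $\D^+$ we have
\begin{equation}\label{eq:S}
|S|\leq C\ell,\qquad|S'|\leq C/t,\qquad|S'|\leq CN\ell,
\end{equation}
the last by integration by parts. In particular $\eps S\to0$ in $W^{1,4}(\D^+)$.

The map $\tilde u=u-\eps S$ is real on $[-1,1]$. Integrating vertically and using $\eps N\leq1$ we get $|\im\tilde u|\leq Ct\ell$. Since $\EE(u)=0$,
\[
\EE(\tilde u)=\big(Q(\tilde u)-Q(u)\big)\overline{\partial u}-\eps\,Q(\tilde u)\overline{S'}.
\]
As $Q$ vanishes on $\R^n$, the first two estimates in \eqref{eq:S} give
\[
|\EE(\tilde u)|\leq C\eps|S|+C\eps|\im\tilde u|\,|S'|\leq C\eps\ell.
\]
Thus $\|\EE(\tilde u)\|_{L^4(\D^+)}\leq C\eps$.

Next we correct $\tilde u$ to a solution. For $f\in L^4(\D^+)$ set $f(\bar\zeta)=\overline{f(\zeta)}$, and let $Tf$ be the Cauchy transform over $\D$. Then $T:L^4(\D^+)\to W^{1,4}(\D^+)$ is a bounded right inverse of $\dbar$, and $Tf$ is real on $[-1,1]$. Consider the map
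\[
v\longmapsto-T\Big(\EE(\tilde u)+Q(\tilde u+v)\overline{\partial(\tilde u+v)}-Q(\tilde u)\overline{\partial\tilde u}\Big)
\]
on the ball of radius $\delta$ in $W^{1,4}(\D^+)$. We have $Q(z_\infty)=0$, and $\tilde u-z_\infty$ has $W^{1,4}$-norm at most $C\delta$ for large $\nu$. So the Lipschitz constant of this map is at most $C\delta$, with $C$ independent of $\delta$. We fix $\delta$ such that it is at most $1/2$. For large $\nu$ there is then a fixed point $v$ with $\|v\|_{W^{1,4}}\leq C\eps$. The map $u^0=\tilde u+v$ solves $\EE(u^0)=0$ and is real on $[-1,1]$. By elliptic compactness these maps are bounded in $C^\infty$ on the half-disc of radius $1/2$.

Finally we rescale the difference
\[
V=(u-u^0)/\eps=S-v/\eps.
\]
The functions $v/\eps$ are bounded in $C^{0,1/2}(\D^+)$. Put $c=\re V(i\rho)$. Then $|c|\leq C|\log\rho|$, while $\im V(i\rho)$ is bounded. Define
\[
B_\nu=u^0+\eps c,\qquad W_\nu(\xi)=V(\rho\xi)-c.
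\]
Locally uniformly on $\Hp$ we have
\begin{equation}\label{eq:W}
W_\nu(\xi)=S(\rho\xi)-S(i\rho)+i\im V(i\rho)+O(\rho^{1/2}).
\end{equation}
By the second estimate in \eqref{eq:S}, $|S(\rho\xi)-S(i\rho)|$ is at most a constant times the hyperbolic distance from $\xi$ to $i$. Hence the $W_\nu$ are bounded in $L^4_\loc(\Hp)$.

Subtracting the equations for $u$ and $u^0$ gives $\dbar V+Q(u)\overline{\partial V}+RV=0$, where
\[
RV=\Big(\int_0^1dQ\big(u^0+\tau(u-u^0)\big)V\,d\tau\Big)\overline{\partial u^0}.
\]
Therefore
\[
\dbar W_\nu+Q\big(u(\rho\xi)\big)\overline{\partial W_\nu}=-\rho R(\rho\xi)(W_\nu+c),
\qquad
\im W_\nu(s)=h(\rho s).
\]
We know that $u(\rho\xi)\to z_\infty$ in $C^\infty_\loc$. So the coefficient $Q(u(\rho\xi))$ tends to zero in $C^\infty_\loc$, and $R(\rho\xi)$ is bounded there. Moreover $\rho c\to0$, and $h(\rho s)\to G(s^q)$ in $C^\infty_\loc$ by \eqref{eq:Hlimit}. The local elliptic estimates for this linear boundary value problem, see \cite[Appendix B]{ms12}, bound $W_\nu$ in $C^\infty_\loc(\Hp)$. A subsequence converges to a holomorphic function $W$ with the asserted boundary values. The bound on $W'$ follows from \eqref{eq:W} and \eqref{eq:S}.
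\end{proof}

The function
\[
E(\xi)=W(\xi)-iG(\xi^q)
\]
is real on $\R$. By reflection it is entire, with real Taylor coefficients. Along a ray in the open upper half-plane we have $W=O(\log|\xi|)$. Reflecting once more, we find as $|\xi|\to\infty$ along rays that
\begin{equation}\label{eq:E}
E(\xi)=
\begin{cases}
-iG(\xi^q)+O(\log|\xi|)&\text{if }\im\xi>0,\\
+iG(\xi^q)+O(\log|\xi|)&\text{if }\im\xi<0.
\end{cases}
\end{equation}
For lower half-discs we apply the lemma to $u_\nu(-\zeta)$; its proof does not use the sign of $a$. This gives the same decomposition on $-\Hp$, again with $\im W(s)=G(s^q)$. The corresponding entire function $E$ satisfies \eqref{eq:E} with the two signs interchanged.

\section{Linearisation of flat contact\label{sec:lin}}

The aim of this section is to show that a flat contact passes to the limit $W$, and to finish the proof of Proposition \ref{prop:key}. The background terms $B_\nu$ are much larger than $\eps W_\nu$. They disappear, however, from all Taylor coefficients of high degree. The following lemma makes this precise.

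\begin{lem}\label{lem:lin}
Let $\rho_\nu\to0$ and $\kappa>q$. Consider formal power series in $\zeta\in\R^2$, with values in $\R^n$, of the form
\[
F_\nu(\zeta)=\beta_\nu(\zeta)+\rho_\nu^\kappa\,\Phi_\nu(\zeta/\rho_\nu).
\]
Assume that each coefficient of $\beta_\nu$ is bounded in $\nu$, and that $\Phi_\nu\to\Phi$ coefficientwise. Assume further:
\begin{itemize}
\item[(i)] $F_\nu$ has no terms of degree less than $q$, and its part of degree $q$ converges to $P\cdot a$, where $P$ is a real polynomial and $a\in\R^n\setminus\{0\}$;
\item[(ii)] $P$ vanishes to exactly first order along a line $\Lambda\subset\R^2$ through $0$;
\item[(iii)] $F_\nu$ vanishes along a regular formal arc tangent to $\Lambda$.
\end{itemize}
Then the restriction of $\Pi\Phi$ to $\Lambda$ is a polynomial of degree at most $\kappa$.
\end{lem}

\begin{proof}
Choose linear coordinates $(r,\tau)$ with $\Lambda=\{\tau=0\}$. Split $\R^n=\R a\oplus\R^{n-1}$, and write $F=(F^1,F')$ accordingly.

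Let $F$ be any series without terms of degree less than $q$ whose part of degree $q$ is close to $F_0:=P\cdot a$. By (ii) the equation
\[
r^{-q}F^1(r,r\sigma)=0
\]
has a unique formal solution $\sigma=\sigma(r)$ with $\sigma(0)$ close to $0$. Let $m_j(F)$ be the coefficient of $r^j$ in $F'(r,r\sigma(r))$. It is a smooth function of the terms of $F$ of degree at most $j$. It is homogeneous in the sense that
\[
m_j\big(\rho^{-q}F(\rho\,\cdot\,)\big)=\rho^{j-q}\,m_j(F).
\]
For $F_0$ we have $F_0'=0$ and $\sigma=0$. Hence the differential of $m_j$ at $F_0$ sends a series $\Theta$ to the coefficient of $r^j$ in $\Theta'(r,0)$. By (iii), $m_j(F_\nu)=0$ for all $j$ and all large $\nu$.

Move the terms of degree at most $q$ from the second summand of $F_\nu$ into $\beta_\nu$. Since $\kappa>q$, the coefficients of $\beta_\nu$ remain bounded. Now $\beta_\nu$ satisfies (i) as well. So $m_j(\beta_\nu)$ is bounded, and $\tilde\beta_\nu:=\rho_\nu^{-q}\beta_\nu(\rho_\nu\,\cdot\,)$ converges to $F_0$. By homogeneity and the mean value theorem,
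\[
0=m_j\big(\tilde\beta_\nu+\rho_\nu^{\kappa-q}\Phi_\nu\big)
=\rho_\nu^{j-q}m_j(\beta_\nu)+\rho_\nu^{\kappa-q}\big(dm_j(F_0)\Phi+o(1)\big).
\]
For $j>\kappa$ this gives $dm_j(F_0)\Phi=0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:key} (part II)}]
We apply Lemma \ref{lem:lin} with $\kappa=qk$, so that $\rho^\kappa=\eps$.

In cases (A) and (B) let $F_\nu$ be the Taylor series of
\[
\im u_\nu-\eps H_\nu(u_\nu).
\]
This is a defining function of $L_\nu$ composed with $u_\nu$. So $F_\nu$ vanishes along an arc tangent to $\Lambda=\R\xi_0$. It has no terms of degree less than $q$, and its part of degree $q$ converges to $\im(\zeta^q)\,a$. The polynomial $\im\zeta^q$ vanishes to first order along $\Lambda$, because $\xi_0^{2q}=1$.

{\it Case} (A). Here $\xi_0=1$, and we can take $\beta_\nu=\im u_\nu$. By \eqref{eq:Hlimit} we have $\Phi(\xi)=-H(a\xi^q)$. The lemma says that $\Pi G(r^q)$ is a polynomial in $r$. This contradicts \eqref{eq:growth}.

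{\it Case} (B). We take $\beta_\nu=\im B_\nu$ from Lemma \ref{lem:twoscale}. Then
\[
\Phi(\xi)=\im W(\xi)-H(a\xi^q).
\]
On $\Lambda$ the number $\xi^q$ is real, so there $\Phi=\im W-G(\xi^q)=\im E$. Hence $\im\Pi E(r\xi_0)$ is a polynomial in $r$. Write $\Pi E=\sum e_j\xi^j$ with real vectors $e_j$. For large $j$ we get $e_j=0$ or $\xi_0^{2j}=1$. Therefore
\[
\Pi E(\xi_0^2\xi)-\Pi E(\xi)
\]
is a polynomial. Multiplication by $\xi_0^2$ is a non-trivial rotation which preserves $\xi^q$. It moves an open sector of the upper half-plane into the lower half-plane. Choose a ray in this sector on which $\xi^q$ is not real. By \eqref{eq:E} the polynomial equals $2i\,\Pi G(\xi^q)+O(\log|\xi|)$ along this ray. This contradicts \eqref{eq:growth}.

{\it Case} (C). Let $F_\nu$ be the Taylor series of
\[
(s,s')\longmapsto\re u_\nu^+(s)-\re u_\nu^-(s').
\]
It vanishes along the arc $s'=\varphi_\nu(s)$, which is tangent to the diagonal $\Lambda$. It has no terms of degree less than $q$, and its part of degree $q$ converges to $(s^q-s'^q)\,a$. Lemma \ref{lem:twoscale}, applied to both half-discs, gives the required form with
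\[
\Phi(s,s')=\re W^+(s)-\re W^-(s')=E^+(s)-E^-(s').
\]
So $\Pi(E^+-E^-)$ is a polynomial. By \eqref{eq:E} and its counterpart for lower half-discs, this polynomial equals $-2i\,\Pi G(\xi^q)+O(\log|\xi|)$ along rays in the open upper half-plane. Again this contradicts \eqref{eq:growth}.
\end{proof}

\section{Generic boundary conditions\label{sec:generic}}

In this section we deduce the theorems of the introduction by a category argument.

Let $L_0\subset M$ be a closed totally real submanifold. Its normal bundle is isomorphic to $T^*L_0$. We identify a closed tubular neighbourhood $\overline\UU$ of $L_0$ with a disc bundle in $T^*L_0$, symplectically if $L_0$ is Lagrangian. For a $1$-form $\alpha$ on $L_0$ let $L_\alpha$ be its graph. Let $\Omega$ be one of the Fr\'echet spaces of all, of closed, or of exact smooth $1$-forms on $L_0$. They parametrise, near $0$, the smooth, the Lagrangian, and the Hamiltonian perturbations of $L_0$.

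\begin{thm}\label{thm:families}
Let $\PP$ be a countable union of $C^\infty$-compact sets $\PP_i$ of pairs $(J,\beta)$, where $J$ is an almost complex structure on $\overline\UU$ and $\beta$ is a $1$-form on $L_0$. Then there is a residual set of $\alpha\in\Omega$ with the following property. Whenever $(J,\beta)\in\PP$, and $L_{\beta+\alpha}$ lies in $\UU$ and is totally real for $J$, it has the finite contact property for $J$.
\end{thm}

Theorem \ref{thm:main} is the case $\beta=0$. Real analytic structures form an admissible family. Indeed, on $\overline\UU$ each of them satisfies Cauchy estimates with some integer constant, in a fixed finite analytic atlas. For a given constant these estimates define a compact set.

\begin{proof}
Cover $L_0$ by finitely many closed balls $B$, each contained in a chart. Let $(x,y)$ be the induced coordinates on $T^*L_0$. Consider the countably many choices of the following data: an index $i$, a ball $B$, integers $q,K\geq1$, and linearly independent rational vectors $\omega_1,\omega_2$.

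For such a choice let $\BB\subset\Omega$ be the set of all $\alpha$ for which there are $(J,\beta)\in\PP_i$ and a normalised flat contact of $(J,L)$, where $L=L_{\beta+\alpha}$, such that:
\begin{itemize}
\item the order is $q$, and the maps are defined on the unit disc or half-discs, with values over the chart and with $|du|\leq K$;
\item the centre $p$ lies over $B$ at distance at least $1/K$ from $\partial\UU$, and the angle between $T_pL$ and $JT_pL$ is at least $1/K$;
\item the leading vector has length at most $K$, and its $x$-component $a$ satisfies $1/K\leq\langle\omega_1,a\rangle\leq\langle\omega_2,a\rangle-1/K$.
\end{itemize}
Every flat contact satisfies these conditions for some choice of the data, after a dilation of the domains. For the last condition note that $a\neq0$, since $L$ is a graph, and that $n\geq2$. By Theorem \ref{thm:char} it suffices to show that each $\BB$ is nowhere dense.

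Suppose that $\BB$ is dense in a neighbourhood of some $\alpha\in\Omega$. This neighbourhood contains a $C^m$-ball around $\alpha$ for some $m$. Fix $k\geq\max(m+2,q+5)$. Let $\chi$ be a cut-off function supported in the chart and equal to $1$ near $B$. Put
\begin{equation}\label{eq:fN}
f_N=-N^{-k-1}\chi(x)\big(\cos N\langle\omega_1,x\rangle+\cos N\langle\omega_2,x\rangle\big).
\end{equation}
Then $df_N\to0$ in $C^{k-1}$, and $df_N=N^{-k}\Gamma(Nx)$ near $B$, with $\Gamma$ as in \eqref{eq:Gamma}. For large $N$ the form $\alpha+df_N$ lies in the closure of $\BB$. So we can choose $\alpha_N\in\BB$ with $\alpha_N-df_N\to\alpha$ in $C^\infty$.

Let $(J_N,\beta_N)\in\PP_i$ be the corresponding pairs. Along a subsequence they converge, and so do the centres and the leading vectors. Near $B$ the boundary conditions are the graphs of
\[
b_N+N^{-k}\Gamma(Nx),\qquad b_N=\beta_N+\alpha_N-df_N,
\]
and the $b_N$ converge in $C^\infty$. This contradicts Proposition \ref{prop:key}.
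\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:mainJ}}]
Take $L_0=L$. Define $\BB$ by the same three conditions, but now as a set of almost complex structures in the class under consideration. Suppose that $\BB$ is dense near some $J$, and choose $m$, $k$ and $f_N$ as before.

Multiply the pull-back of $f_N$ to $\UU$ by a fixed cut-off function which equals $1$ near $L$. With the appropriate sign, the time-one map $\phi_N$ of this Hamiltonian on $T^*L$ sends $L$ to $L_{df_N}$ for large $N$. We extend it by the identity to $M$. Then $\phi_N\to\mathrm{id}$ in $C^{k-1}$, so $\phi_N^*J\to J$ in $C^m$. In the Lagrangian case $\phi_N$ is symplectic and preserves tameness and compatibility.

Hence we can choose $J_N'\in\BB$ so close to $\phi_N^*J$ that $J_N:=(\phi_N)_*J_N'$ converges to $J$ in $C^\infty$. The map $\phi_N$ carries the flat contact of $(J'_N,L)$ to one of $(J_N,L_{df_N})$. As $\phi_N$ converges to the identity in $C^1$, a subsequence satisfies (i)--(iii) of Proposition \ref{prop:key}, with $b_N=0$. This is a contradiction.
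\end{proof}

\section{Simple curves and the net\label{sec:net}}

In this section we pass from germs to curves. At interior points we use the theorem of Micallef and White in the following form, see \cite{mw95} and \cite[Appendix E]{ms12}. Every disc is the composition of an injective disc with a holomorphic germ of $(\C,0)$. Two injective discs with the same centre either differ by a biholomorphic germ, or have representatives which meet only at the centre.

\begin{thm}\label{thm:proper}
Let $L\subset M$ be a properly embedded totally real submanifold with the finite contact property for $J$. Let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be a non-constant proper holomorphic map from a connected Riemann surface with boundary. Then $u^{-1}(L)\setminus\partial\Sigma$ is closed and discrete in $\Sigma$. Moreover $u=v\circ\pi$, where
\begin{itemize}
\item[(i)] $\pi:\Sigma\to\Sigma'$ is a holomorphic branched covering of finite degree, with $\pi^{-1}(\partial\Sigma')=\partial\Sigma$ and without branch points on the boundary;
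\item[(ii)] $v:(\Sigma',\partial\Sigma')\to(M,L)$ is holomorphic and locally injective, and the pairs $z\neq z'$ with $v(z)=v(z')$ form a closed discrete subset of $\Sigma'\times\Sigma'$.
\end{itemize}
\end{thm}

\begin{proof}
By unique continuation all germs of $u$ are non-constant. The first assertion is therefore contained in (i) and (ii) of Definition \ref{def:fcp}.

Call an injective disc or a half-disc, taken up to biholomorphic reparametrisation, a {\bf branch}. Half-discs are injective by Definition \ref{def:fcp}(ii). By Definition \ref{def:fcp}(iii) and the interior theorem, two different branches with the same centre have representatives which meet only at the centre.

Let $\SS$ be the set of all branches. An injective holomorphic map on an open subset $O\subset\Hp$, which sends $O\cap\R$ to $L$, defines an injection $O\to\SS$ by taking germs. The transition maps between these injections are biholomorphic. So they are the charts of a Riemann surface with boundary, and the centre defines a holomorphic map $v:\SS\to M$. The surface is Hausdorff, because different branches have representatives without a common branch.

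The map $u$ lifts to a holomorphic map $\pi:\Sigma\to\SS$. Near an interior point, $\pi$ is a non-constant holomorphic map to the interior. Near a boundary point it is a biholomorphism onto a neighbourhood of a boundary point. Thus $\pi$ is open. It is proper because $u=v\circ\pi$ is proper. Hence its image is a component $\Sigma'$ of $\SS$, and (i) follows.

The double points of $v$ cannot accumulate at the diagonal, as $v$ is locally injective. They cannot accumulate at a pair $z\neq z'$ either, because $z$ and $z'$ are different branches. This proves (ii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:main}}]
For compact $\Sigma$ closed discrete sets are finite, which gives (i) and (ii). An injective point of $u$ is an unbranched point of $\pi$ and the only point in its fibre. So if $u$ is somewhere injective, $\pi$ has degree one. Critical points are isolated by Lemma \ref{lem:leading} and its interior analogue. Together with (i) this gives (iii).
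\end{proof}

\begin{rem}
If $\Sigma=\D$, the Riemann--Hurwitz formula shows that $\Sigma'$ is a disc, so $\pi$ is a finite Blaschke product. Under the finite contact property the following conditions on a holomorphic map $(\D,\partial\D)\to(M,L)$ are therefore equivalent: it is somewhere injective, it is simple, it has the annulus property, and it has the half-annulus property.
\end{rem}

\begin{rem}
Theorem \ref{thm:proper} also applies to polygons with boundary on several transverse Lagrangians, each of which has the finite contact property. One removes the intersection points from $M$ and their preimages from the domain. The double points of the underlying curve can then accumulate only at these punctures.
\end{rem}

\end{document}
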